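\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\u}{{\bf u}}
\renewcommand{\H}{{\bf H}}
\newcommand{\B}{{\bf B}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Magnetohydrodynamics in critical spaces]
{Two Dimensional Incompressible Magnetohydrodynamics without Magnetic
Diffusion in Critical Spaces: a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-resistive MHD, global existence, critical spaces,
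Lagrangian coordinates.}

\begin{abstract}
We revisit the theorem of Hu and Lin on global solutions with small
critical data near a constant magnetic field. As printed, that theorem is
false: the magnetic field does not stay in the stated hybrid Besov space.
We prove global existence, uniqueness and stability under weaker hypotheses
than theirs, with bounds in isotropic critical spaces. We also show that
their full estimate holds when data and solution are measured in Lagrangian
coordinates. Both results come from one contraction argument, based on a
scalar ordinary differential equation at each frequency.
\end{abstract}

\maketitle

\section{Introduction}

A viscous, perfectly conducting, incompressible fluid in the plane has a
velocity $\u$, a magnetic field $\B$ and a total pressure $\Pi$ that obey
\begin{equation}\label{mhd}
\begin{cases}
\p_t\u+\u\cdot\nabla\u-\Delta\u+\nabla\Pi=\B\cdot\nabla\B,\\
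\p_t\B+\u\cdot\nabla\B=\B\cdot\nabla\u,\qquad \Dv\u=\Dv\B=0.
\end{cases}
\end{equation}
We write $\B=h_0+\H$ with $h_0=(1,0)^\top$, and prescribe small data
$(\u_0,\H_0)$. The linearized system is governed by the operator
$$L=\p_t^2-\Delta\p_t-\p_1^2 .$$
Its slow modes decay at the rate $\xi_1^2/|\xi|^2$, which degenerates at
$\xi_1=0$. This makes it hard to integrate $\|\nabla\u\|_{L^\infty}$ in time.

Hu and Lin \cite[Theorem 2.1]{HL} stated a global existence theorem for
\eqref{mhd} at critical regularity, in anisotropic Besov spaces. One of its
conclusions is that $\H(t)$ stays in a hybrid space $\tilde B^{0,1}$. We show
that this fails for every nonzero initial velocity when $\H_0=0$
(Proposition \ref{false}). The literal statement therefore cannot be proved.
We prove a corrected one, Theorem \ref{MT}, and Remark \ref{compare} lists the
differences.

Two observations keep the proof short. First, we integrate in time at each
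fixed frequency, and only afterwards take a norm in frequency. The time
integral of the velocity does not see how slowly a mode decays, so the
degeneracy is harmless. These norms also inherit the ordinary product law.
Second, in Lagrangian coordinates the momentum equation determines the
solenoidal part of $LY$, where $Y$ is the displacement, and incompressibility
determines its gradient part. The whole system becomes one polynomial fixed
point equation for $LY$. No paraproducts, commutator estimates, local
existence theorem or continuation argument are needed.

Global small solutions of \eqref{mhd} were first obtained by Lin, Xu and Zhang
\cite{LXZ}. We use their Lagrangian formulation and a variant of their energy
functional. They also pointed out the difficulty of propagating anisotropic
regularity in Eulerian variables. Ren, Wu, Xiang and Zhang \cite{RWXZ} proved
existence and decay for smooth data. The elementary energy proof of T.~Zhang
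\cite{Z} and the theorem of Ding, Pan and Zhu \cite{DPZ} need no condition like
\eqref{data} below, but they require $H^2$ data and so do not reach the critical
class. Solving by contraction in Lagrangian critical spaces goes back to
Danchin and Mucha \cite{DM}. Estimating the modulus of the Fourier transform is
a known method for the Navier--Stokes equations \cite{LL,LR}, and norms with the
time variable innermost appear in \cite{DLSS}. Ban, Guo and Guo \cite{BGG} use
Fourier $L^1$ norms for the Lagrangian MHD system on a bounded time interval.
For uniqueness we combine the arguments of Yudovich \cite{Y} and
Brezis--Gallouet \cite{BG}; see \cite{LTY} for the local theory in critical
spaces. All the estimates we need are proved below.

Section 2 gives the Lagrangian formulation and the results. Section 3 defines
the spaces, Section 4 treats the operator $L$, and Section 5 proves the theorem.
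The Appendix contains the product law and the counterexample.

\section{Main Results}

\subsection{The flow map}
We keep the setting of \cite[Section 2.1]{HL}. The data come with an inverse
deformation gradient $A_0=I+\A_0$, and
\begin{equation}\label{data}
\Dv\u_0=0,\qquad A_0=\nabla\alpha_0,\qquad \det A_0=1,\qquad A_0\B_0=h_0 .
\end{equation}
Here $(\nabla\alpha)_{ij}=\p_j\alpha_i$. For small $\A_0$ the map $\alpha_0$ is a
diffeomorphism. Let $X(t,y)=y+Y(t,y)$ be the flow of $\u$ that starts from
$X_0=\alpha_0^{-1}$, and let $\A=\nabla(X^{-1})-I$.

For a $2\times2$ matrix $M$, the adjugate $M^*=(\tr M)I-M$ is linear in $M$. Put
$$v=\p_tY,\qquad b=\p_1Y,\qquad a=(\nabla Y)^*,\qquad F=I+\nabla Y,\qquad g=LY.$$
Then $F^*=I+a$, and $\Dv(F^*z)=\tr(F^*\nabla z)$ for every vector field $z$.
The field is frozen into the fluid, so
\begin{equation}\label{dict}
\u\circ X=v,\qquad \H\circ X=b,\qquad \A\circ X=a .
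\end{equation}
In these variables \eqref{mhd} becomes, as we verify in Section 5,
\begin{equation}\label{lag}
F^\top(g-V)+\nabla p=0,\qquad \det F=1,
\end{equation}
where $V_i=\Dv\big((a+a^\top+aa^\top)\nabla v_i\big)$.

Jacobi's formula gives $\p_t\det F=\tr(F^*\nabla v)=\Dv(F^*v)$ and
$\p_1\det F=\Dv(F^*b)$. Hence
$$L\det F=\Dv\big(\p_t(F^*v)-\p_1(F^*b)-\nabla\tr(F^*\nabla v)\big).$$
Since $\p_tv-\p_1b=g+\Delta v$ and $\Dv(\Delta v-\nabla\Dv v)=0$, we obtain,
without assuming $\det F=1$,
\begin{equation}\label{id}
F^\top(g-V)=g+R,\qquad L\det F=\Dv(g+G),
\end{equation}
where
\begin{equation}\label{RG}
\begin{split}
R&=(\nabla Y)^\top g-F^\top V,\\
G&=a(g+\Delta v)+(\nabla v)^*v-(\nabla b)^*b-\nabla\tr(a\nabla v).
\end{split}
\end{equation}
Let $\mathbb Q=\nabla\Delta^{-1}\Dv$ and $\mathbb P=I-\mathbb Q$. By \eqref{id},
the equation to solve is
\begin{equation}\label{fix}
g=-\mathbb PR-\mathbb QG .
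\end{equation}

\subsection{Statements}
The spaces $B^s=\dot B^s_{2,1}$, $\hat B^s$ and $\tilde B^{0,1}$ are recalled in
Section 3. Time norms are taken over $\R^+=[0,\infty)$ unless stated otherwise.
The space $\mathfrak B^1$ of \cite{HL} consists of the pairs
$(f_1,f_2)\in C(\hat B^0)\times C(\tilde B^{0,1})$ for which
$$\|(f_1,f_2)\|_{\mathfrak B^1}=\|f_1\|_{L^\infty(\hat B^0)}+\|f_1\|_{L^1(\hat B^2)}
+\|f_2\|_{L^\infty(\tilde B^{0,1})}+\|f_2\|_{L^2(\hat B^1)}$$
is finite. Theorem 2.1 of \cite{HL} asserts that, under \eqref{data}, there is a
unique solution $(\u,\H)\in\mathfrak B^1$, and that
\begin{equation}\label{HL}
\|(\u,\H)\|_{\mathfrak B^1}+\|\A\|_{L^\infty(\hat B^1)}\le
\Gamma\big(\|\u_0\|_{\hat B^0}+\|\H_0\|_{\tilde B^{0,1}}+\|\A_0\|_{\hat B^1}\big),
\end{equation}
provided the right side is small.

\begin{Proposition}\label{false}
Let $T>0$. Suppose that $\u\in C([0,T];L^2)$ and $\H\in C([0,T];\tilde B^{0,1})$
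satisfy the second line of \eqref{mhd}, and that $\H(0)=0$. Then $\u\equiv0$.
\end{Proposition}

So $\H_0=0$, $\A_0=0$ and any small nonzero divergence free $\u_0\in\hat B^0$
contradict that assertion. The following theorem replaces it.

\begin{Theorem}\label{MT}
There are constants $\gamma,\Gamma>0$ with the following properties. Assume
\eqref{data} and
$$\delta:=\|\u_0\|_{B^0}+\|\H_0\|_{B^0}+\|\A_0\|_{B^1}\le\gamma .$$

{\rm(i)} System \eqref{mhd} has a unique global solution with these data and
\begin{equation}\label{class}
\u\in C(\R^+;B^0)\cap L^1_{loc}(\R^+;B^2),\qquad \H\in C(\R^+;B^0\cap B^1).
\end{equation}
Moreover $\A\in C(\R^+;B^1)$, and
\begin{equation}\label{E1}
\begin{split}
&\|(\u,\H)\|_{L^\infty(B^0)}+\|(\H,\A)\|_{L^\infty(B^1)}+\|(\u,\H)\|_{L^2(B^1)}\\
&\qquad+\|\nabla\u\|_{L^1(L^\infty)}+\|e^{-t}\u\|_{L^1(B^2)}\le\Gamma\delta .
\end{split}
\end{equation}

{\rm(ii)} If in addition
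$$\hat\delta:=\|\u_0\circ X_0\|_{\hat B^0}+\|\H_0\circ X_0\|_{\hat B^0}
+\|\A_0\circ X_0\|_{\hat B^1}\le\gamma,$$
then $(\u\circ X,\H\circ X)\in\mathfrak B^1$, and
\begin{equation}\label{E2}
\|(\u\circ X,\H\circ X)\|_{\mathfrak B^1}+\|\A\circ X\|_{L^\infty(\hat B^1)}
+\|\u\|_{L^1(B^2)}\le\Gamma\hat\delta .
\end{equation}
\end{Theorem}

\begin{Remark}\label{compare}
We compare this with the statement in \cite{HL}.
\begin{itemize}
\item Part (i) covers all the data allowed there, because
$\hat B^s\subset B^s$ and $\tilde B^{0,1}\subset B^0$. Its uniqueness class
contains $\mathfrak B^1$.
\item The Eulerian bound \eqref{E1} is weaker than \eqref{HL}. Its spaces are
isotropic, and the global $L^1$ bound is on $\|\nabla\u\|_{L^\infty}$.
Proposition \ref{false} forces the removal of $\tilde B^{0,1}$. We neither prove
nor disprove the other terms of \eqref{HL} in Eulerian variables.
\item Part (ii) recovers every term of \eqref{HL}, with data and solution
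composed with the flow. When $X_0$ is the identity, which is the case of the
counterexample, its hypothesis is exactly that of \cite{HL}.
\end{itemize}
\end{Remark}

\section{Besov Spaces}

We write $\lesssim$ for an inequality up to an absolute constant. Fourier
transforms of elements of our spaces are locally integrable functions. For
integers $k\le q$ define the \emph{cells}
$$\cC_q=\{2^q\le|\xi|<2^{q+1}\},\qquad
\cC_{q,k}=\{\xi\in\cC_q:\ 2^k\le|\xi_1|<2^{k+1}\},$$
and the norms
$$\|f\|_{B^s}=\sum_q2^{qs}\|\hat f\|_{L^2(\cC_q)},\qquad
\|f\|_{\hat B^s}=\sum_{q,k}2^{qs}\|\hat f\|_{L^2(\cC_{q,k})},$$
$$\|f\|_{\tilde B^{0,1}}=\sum_{q,k}(1+2^{2q-k})\|\hat f\|_{L^2(\cC_{q,k})}.$$
These are equivalent to the norms of \cite{HL}, where the cutoffs are smooth and
the last weight is $1$ for $k+1\ge2q$ and $2^{2q-k}$ otherwise. Directly from the
definitions, $\hat B^s\subset B^s$, $B^0\subset L^2$,
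$\tilde B^{0,1}\subset B^0\cap B^1$, and
\begin{equation}\label{basic}
\|\hat f\|_{L^1}\lesssim\|f\|_{B^1},\qquad
\|\p_1Y\|_{\tilde B^{0,1}}\approx\|\p_1Y\|_{\hat B^0}+\|\nabla Y\|_{\hat B^1}.
\end{equation}
In particular, elements of $B^1$ are continuous and vanish at infinity.

We prove the two parts of the theorem together, by letting
$$(E^s,\omega(t))=(B^s,e^{-t})\quad\text{for (i)},\qquad
(E^s,\omega(t))=(\hat B^s,1)\quad\text{for (ii)}.$$
For a function $\phi(\xi)$ let $|\phi|_s=\sum_{\cC}2^{qs}\|\phi\|_{L^2(\cC)}$,
summed over the cells of $E^s$. Thus $\|f\|_{E^s}=|\hat f|_s$. For $f=f(t,y)$ put
$$f^{[r]}(\xi)=\|\hat f(\cdot,\xi)\|_{L^r(\R^+)},$$
and define
$$\|f\|_{r,s}=|f^{[r]}|_s\quad(r=2,\infty),\qquad
\|f\|_{1,s}=|f^{[1]}|_s+\|\omega f\|_{L^1(E^s)}.$$
By Fatou's lemma, $\|\cdot\|_{1,0}$ defines a Banach space. The projections
$\mathbb P,\mathbb Q$ are bounded for all these norms, and a derivative lowers
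$s$ by one. Minkowski's inequality and Tonelli's theorem give
\begin{equation}\label{mink}
\|f\|_{L^r(E^s)}\le\|f\|_{r,s}\quad(r=2,\infty),\qquad
\|f\|_{L^1(L^\infty)}\lesssim\int f^{[1]}d\xi\lesssim\|f\|_{1,1}.
\end{equation}

\begin{Lemma}\label{prod}
For $s=0,1$ we have $|\phi*\chi|_s\lesssim|\phi|_1|\chi|_s$. Consequently
$\|fh\|_{E^s}\lesssim\|f\|_{E^1}\|h\|_{E^s}$, and
\begin{equation}\label{tprod}
\|fh\|_{1,s}\lesssim\|f\|_{\infty,1}\|h\|_{1,s},\qquad
\|fh\|_{1,0}\lesssim\|f\|_{2,1}\|h\|_{2,0}.
\end{equation}
\end{Lemma}

The proof is in the Appendix. The next lemma is standard.

\begin{Lemma}\label{comp}
Let $\det\nabla X=1$, and let $\|\nabla X-I\|_{B^1}$ be sufficiently small. Then
$X$ is a measure preserving bi-Lipschitz $C^1$ diffeomorphism of $\R^2$, and
$$\|f\circ X\|_{B^s}+\|f\circ X^{-1}\|_{B^s}\lesssim\|f\|_{B^s},\qquad s=0,1 .$$
For a family of such maps with $X-X(0)\in C(L^\infty)$ and
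$\nabla X-I\in C(B^1)$, the map $f\mapsto f\circ X^{-1}$ preserves $C(B^s)$.
\end{Lemma}

\begin{proof}
The first claim holds because $\nabla X$ is continuous and
$|\nabla X-I|\le1/2$. The operator $Tf=f\circ X$ is unitary on $L^2$. Let $P_q$
be the Fourier projection onto $\cC_q$. The chain rule gives
$$\|P_lT^{\pm1}P_qf\|_{L^2}\le2^{-l}\|\nabla T^{\pm1}P_qf\|_{L^2}
\lesssim2^{q-l}\|P_qf\|_{L^2}.$$
Taking adjoints exchanges $l$ and $q$, so
\begin{equation}\label{ao}
\|P_lT^{\pm1}f\|_{L^2}\lesssim\sum_q2^{-|l-q|}\|P_qf\|_{L^2}.
\end{equation}
Summing in $l$ settles $s=0$. The case $s=1$ follows from Lemma \ref{prod} and
\begin{equation}\label{chain}
\nabla Tf=(\nabla X)^\top T\nabla f,\qquad
\nabla T^{-1}f=T^{-1}\big((\nabla X)^{*\top}\nabla f\big).
\end{equation}
For fixed $f\in B^0$, the map $t\mapsto f\circ X(t)^{-1}$ is continuous in $L^2$,
by density of $C_c(\R^2)$. The majorant in \eqref{ao} is summable and independent
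of $t$, so this map is continuous in $B^0$. The uniform bound extends this to
$f\in C(B^0)$, and \eqref{chain} extends it to $s=1$.
\end{proof}

\section{Dissipation Estimates}

\subsection{One frequency}
Fix $\xi$ with $\xi_1\ne0$, and set
$$\mu=|\xi|^2,\qquad\beta=|\xi_1|,\qquad\lambda=\min\{\mu,\beta^2/\mu\}\le1,$$
$$\kappa_r(t)=\mu^{1/r}e^{-\mu t/4}+\lambda^{1/r}e^{-\lambda t/4}.$$
Note that $\|\kappa_r\|_{L^r(\R^+)}\lesssim1$ for $r=1,2,\infty$, uniformly in $\xi$.

\begin{Lemma}\label{ode}
Let $z''+\mu z'+\beta^2z=f$, and put
$$Q_\infty=|z'|+(\mu+\beta)|z|,\qquad Q_2=\mu^{1/2}(|z'|+\beta|z|),\qquad
Q_1=\mu|z'|.$$
With $M=Q_\infty(0)$, we have for $r=1,2,\infty$
\begin{equation}\label{Q}
Q_r(t)\lesssim\kappa_r(t)M+\int_0^t\kappa_r(t-\tau)|f(\tau)|\,d\tau .
\end{equation}
\end{Lemma}

\begin{proof}
By Duhamel's formula we may take $f=0$. The energy
$$\mathcal E=|z'|^2+|z'+\mu z|^2+2\beta^2|z|^2\approx Q_\infty^2$$
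satisfies $\mathcal E'=-2\mu(|z'|^2+\beta^2|z|^2)$. Also
$\mathcal E\le3|z'|^2+2(\mu^2+\beta^2)|z|^2$, so
$\mathcal E'\le-\lambda\mathcal E/2$. Hence
\begin{equation}\label{decay}
Q_\infty(t)\lesssim Me^{-\lambda t/4}.
\end{equation}
This proves the case $r=\infty$. It also proves the case $r=1$ when
$\mu\le\beta$, for then $\lambda=\mu$. When $\mu>\beta$ we have
$\lambda=\beta^2/\mu<\mu$, and \eqref{decay} gives
$\beta^2|z|\lesssim\lambda Me^{-\lambda t/4}$. Integrating
$z''+\mu z'=-\beta^2z$, we get
$$|z'(t)|\lesssim Me^{-\mu t}+\lambda M\int_0^te^{-\mu(t-\tau)}e^{-\lambda\tau/4}d\tau
\lesssim\frac M\mu\,\kappa_1(t).$$
Finally, the case $r=2$ follows from the other two, since
$\mu^{-1/2}\kappa_1\le\kappa_2$ and $\mu^{1/2}\beta/(\mu+\beta)\le\lambda^{1/2}$.
\end{proof}

\subsection{The linear problem}
With $v=\p_tY$ and $b=\p_1Y$, define the seminorm
$$\cN(Y)=\|LY\|_{1,0}+\|(v,b)\|_{\infty,0}+\|\nabla Y\|_{\infty,1}
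+\|(v,b)\|_{2,1}+\|v\|_{1,2}.$$

\begin{Proposition}\label{lin}
Let $d=\|v_0\|_{E^0}+\|\p_1Y_0\|_{E^0}+\|\nabla Y_0\|_{E^1}$ and $\|g\|_{1,0}$ be
finite. The problem $LY=g$, $(Y,\p_tY)(0)=(Y_0,v_0)$ has a solution, linear in
$(Y_0,v_0,g)$, with $v,b\in C(E^0)$, $\nabla Y\in C(E^1)$ and
$$\cN(Y)\le C_0\big(d+\|g\|_{1,0}\big).$$
\end{Proposition}

\begin{proof}
For $\xi\ne0$ define $\hat Y_0$ by $\widehat{\p_jY_0}=i\xi_j\hat Y_0$. For almost
every $\xi$, solve the equation of Lemma \ref{ode} with $f=\hat g(\cdot,\xi)$ and
data $(\hat Y_0,\hat v_0)$. Set $\hat v=z'$ and $Y=Y_0+\int_0^tv\,d\tau$, so that
$\widehat{\p_jY}=i\xi_jz$. Note that $|M|_0\lesssim d$.

Young's inequality in time, applied to \eqref{Q} at fixed $\xi$, gives
$$\|Q_r(\cdot,\xi)\|_{L^r(\R^+)}\lesssim M(\xi)+g^{[1]}(\xi),\qquad r=1,2,\infty .$$
Applying $|\cdot|_0$ bounds everything in $\cN(Y)$ except
$\|\omega v\|_{L^1(E^2)}$. Continuity in time follows from the case $r=\infty$ by
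dominated convergence.

For the remaining term, let $K_\cC(t)=\sup_{\xi\in\cC}\kappa_1(t)$. We have
$\|\omega K_\cC\|_{L^1}\lesssim1$. Indeed, on $\cC_{q,k}$ both $\mu$ and $\lambda$
vary by a bounded factor. On $\cC_q$ this is true of $\mu$, while $\lambda\le1$
and $\omega=e^{-t}$. Now take the $L^2(\cC)$ norm in \eqref{Q} and use
$\omega(t)=\omega(t-\tau)\omega(\tau)$ to get
$$\int_0^\infty\omega\|Q_1\|_{L^2(\cC)}dt\lesssim
\|M\|_{L^2(\cC)}+\int_0^\infty\omega\|\hat g\|_{L^2(\cC)}dt .$$
Summing over the cells completes the proof.
\end{proof}

\section{Proof of Theorem \ref{MT}}

\texttt{Step 1: The fixed point.}
Let $Y_0=X_0-y$ and $v_0=\u_0\circ X_0$. By \eqref{data},
$$\nabla Y_0=\A_0^*\circ X_0,\qquad \p_1Y_0=\H_0\circ X_0 .$$
In case (i), Lemma \ref{comp} applied to $\alpha_0$ gives $d\lesssim\delta$. In
case (ii), $d\lesssim\hat\delta$ directly.

For $\|g\|_{1,0}\le d$, let $Y_g$ be the solution given by Proposition \ref{lin}.
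Then
$$\cN(Y_g)\le2C_0d,\qquad \cN(Y_g-Y_{g'})\le C_0\|g-g'\|_{1,0}.$$
Let $\Phi(g)=-\mathbb PR-\mathbb QG$, with $R,G$ computed from $Y_g$. The terms
in \eqref{RG} are multilinear in $Y$, of degrees two to four. By \eqref{tprod},
\begin{align*}
\|V\|_{1,0}+\|\nabla\tr(a\nabla v)\|_{1,0}
&\lesssim(1+\|a\|_{\infty,1})\|a\|_{\infty,1}\|v\|_{1,2},\\
\|R\|_{1,0}&\lesssim\|\nabla Y\|_{\infty,1}\|g\|_{1,0}
+(1+\|\nabla Y\|_{\infty,1})\|V\|_{1,0},\\
\|a(g+\Delta v)\|_{1,0}&\lesssim\|a\|_{\infty,1}(\|g\|_{1,0}+\|v\|_{1,2}),\\
\|(\nabla v)^*v\|_{1,0}+\|(\nabla b)^*b\|_{1,0}&\lesssim\|v\|_{2,1}^2+\|b\|_{2,1}^2 .
\end{align*}
These bounds are taken one factor at a time, so they apply equally to
differences. Thus, for $d\le1$,
$$\|\Phi(g)\|_{1,0}\lesssim d^2,\qquad
\|\Phi(g)-\Phi(g')\|_{1,0}\lesssim d\,\|g-g'\|_{1,0}.$$
If $\gamma$ is small, $\Phi$ is a contraction of the ball $\|g\|_{1,0}\le d$. Its
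fixed point gives a solution $Y$ of \eqref{fix} with $\cN(Y)\le2C_0d$.

\medskip
\texttt{Step 2: The constraint.}
We have $\nabla Y\in C(L^\infty)$, $\nabla^2Y\in C(L^2)$,
$\nabla v\in L^1(L^\infty)$ and $\p_tv,\nabla^2v\in L^1_{loc}(L^2)$. This justifies
the Leibniz rules that led to \eqref{id}. By \eqref{fix}, $\mathbb P(g+R)=0$,
which is the first equation of \eqref{lag}, with $\nabla p\in L^1_{loc}(L^2)$.

Also $\mathbb Q(g+G)=0$. So $\rho=\det F-1=\Dv Y+\det\nabla Y\in C(B^1)$
satisfies $L\rho=0$. By \eqref{data}, $\rho(0)=0$ and
$$\p_t\rho(0)=\Dv(F^*v)|_{t=0}=(\Dv\u_0)\circ X_0=0 .$$
On each ball in $\xi$, the function $\hat\rho$ therefore solves a linear
differential equation in $L^1$ with bounded coefficients and zero data. Hence
$\det F=1$.

\medskip
\texttt{Step 3: Eulerian variables.}
Lemma \ref{comp} applies to $X(t)=y+Y(t)$, because $\nabla Y$ is small in
$C(B^1)$ and $v\in L^2(L^\infty)$. Define $\u,\H,\A$ by \eqref{dict}, and set
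$\Pi=p\circ X^{-1}$. Then $X$ is the flow of $\u$, $I+\A=\nabla(X^{-1})$ and
$\B\circ X=Fh_0$. Since $F^{-1}=F^*$, we have the rules
$$(\nabla f)\circ X=F^{*\top}\nabla(f\circ X),\qquad
(\Dv z)\circ X=\Dv\big(F^*(z\circ X)\big).$$
They give $(\Dv\u)\circ X=\p_t\det F=0$, $(\Dv\B)\circ X=\Dv h_0=0$ and
$(\Delta\u)\circ X=\Delta v+V$. The operators $\p_t+\u\cdot\nabla$ and
$\B\cdot\nabla$ become $\p_t$ and $\p_1$. All of this is valid in the sense of
distributions, by testing against $\varphi\circ X$ with $\varphi\in C_c^\infty$
and using $dx=dy$. The induction equation is thus the identity $\p_tb=\p_1v$. The
momentum equation is $g-V+F^{*\top}\nabla p=0$, which holds by \eqref{lag}.

From $(\nabla\u)\circ X=(\nabla v)F^*$ and Lemmas \ref{prod} and \ref{comp},
$$\|\nabla\u\|_{L^\infty}\lesssim\|\nabla v\|_{L^\infty},\qquad
\|\u\|_{B^2}\lesssim\|v\|_{B^2}.$$
Now \eqref{class}, the continuity of $\A$ and \eqref{E1} follow from
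$\cN(Y)\lesssim d$, \eqref{mink} and Lemma \ref{comp}. Here we use that $b$ is a
column of $\nabla Y$.

In case (ii) the solution just built also lies in the class \eqref{class}, so by
Step 4 it is the solution of part (i). Since $\omega=1$, the same bounds and
\eqref{basic} give $(v,b)\in\mathfrak B^1$ and \eqref{E2}.

\medskip
\texttt{Step 4: Uniqueness.}
Let $(\u,\H)$ and $(\u',\H')$ be solutions in the class \eqref{class} with the
same data, and fix $T>0$. By interpolation, $\u,\u'\in L^2(0,T;B^1)$. The
differences $w=\u-\u'$ and $k=\H-\H'$ satisfy
\begin{align*}
\p_tw+\u'\cdot\nabla w-\Delta w+\nabla\pi&=\B'\cdot\nabla k+k\cdot\nabla\H-w\cdot\nabla\u,\\
\p_tk+\u'\cdot\nabla k&=\B'\cdot\nabla w+k\cdot\nabla\u-w\cdot\nabla\H .
\end{align*}
All terms lie in $L^1(0,T;L^2)$, so we may pair the equations with $w$ and $k$.
The two terms containing $\B'$ cancel, and $e=\|w\|_{L^2}^2+\|k\|_{L^2}^2$ obeys
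$$\tfrac12e'+\|\nabla w\|_{L^2}^2\le\|\nabla\u\|_{L^\infty}e
+2\|\nabla\H\|_{L^2}\|w\|_{L^\infty}\|k\|_{L^2}.$$
For $N\ge1$, splitting $\int|\hat w|\,d\xi$ at $|\xi|=2^N$ gives
$$\|w\|_{L^\infty}\lesssim\sqrt N\|w\|_{H^1}+2^{-N}\|w\|_{B^2}.$$
Hence, with $C$ depending on the two solutions on $[0,T]$ but not on $N$,
$$e'\le(2\|\nabla\u\|_{L^\infty}+CN)e+C2^{-N}\|w\|_{B^2}.$$
Gronwall's lemma yields $e(t)\le C'2^{-N}\exp(CNt)$, with $C'$ independent of $N$.
Letting $N\to\infty$, we find $e(t)=0$ for $t<(\log2)/C$. Finitely many
repetitions cover $[0,T]$. \qed

\section{Appendix: The Product Law and the Counterexample}

\begin{proof}[Proof of Lemma \ref{prod}]
By the triangle inequality, we may assume that $\phi$ and $\chi$ have unit $L^2$
norm and are supported in single cells, of radii $2^j$ and $2^q$. It suffices to
prove
\begin{equation}\label{cell}
|\phi*\chi|_0\lesssim2^{\min(j,q)}.
\end{equation}
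Indeed, $\phi*\chi$ is supported in $|\xi|\lesssim2^{\max(j,q)}$, so \eqref{cell}
also gives $|\phi*\chi|_1\lesssim2^{j+q}$. By symmetry let $j\le q$. Young's
inequality gives
$$\|\phi*\chi\|_{L^\infty}\le1,\qquad\|\phi*\chi\|_{L^2}\lesssim2^j,\qquad
\|\phi*\chi\|_{L^\infty_{\xi_1}L^2_{\xi_2}}\lesssim2^{j/2}.$$

We sum over the cells $\cC_l$, or $\cC_{l,m}$. By the first bound, those with
$l\le j+2$ contribute at most $\sum|\cC|^{1/2}\lesssim2^j$. The support of
$\phi*\chi$ lies within distance $2^{j+1}$ of the cell of $\chi$. So only a
bounded number of indices $l>j+2$ occur and, in the case of $\hat B^s$, only a
bounded number of indices $m>j+2$. The second bound handles the cells $\cC_l$
with $l>j+2$ and the cells $\cC_{l,m}$ with $m>j+2$. By the third bound, the
remaining cells contribute $\lesssim\sum_{m\le j+2}2^{(m+j)/2}\lesssim2^j$. This
proves \eqref{cell}, and hence the product law in $E^s$.

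For \eqref{tprod}, the inequalities of Minkowski and H\"older give
$$(fh)^{[1]}\lesssim f^{[\infty]}*h^{[1]},\qquad(fh)^{[1]}\lesssim f^{[2]}*h^{[2]},$$
and we apply the convolution estimate. The term $\|\omega fh\|_{L^1(E^s)}$ is
bounded by the product law at fixed time, H\"older's inequality and \eqref{mink}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{false}]
Recall that $\tilde B^{0,1}\subset H^1\cap L^\infty$. The definition of the norm
also shows that
\begin{equation}\label{div}
f\in\tilde B^{0,1}\quad\Longrightarrow\quad
\hat f/\xi_1\ \text{ is square integrable near each }(0,\eta),\ \eta\ne0 .
\end{equation}
Let $\psi(t)=\int_0^t(\u_1\B_2-\u_2\B_1)\,d\tau\in C^1([0,T];L^2)$. The induction
equation and $\H(0)=0$ give $\H=(\p_2\psi,-\p_1\psi)^\top$. So
$\psi\in C([0,T];H^2)$, and
\begin{equation}\label{psi}
\p_t\psi+\Dv(\u\psi)=-\u_2,\qquad\psi(0)=0 .
\end{equation}
Fix $t$ and put $m_j(\xi)=\int_0^t\widehat{\u_j\psi}(\tau,\xi)\,d\tau$. These
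functions are continuous, because $\u\psi\in C([0,T];L^1)$. Take the Fourier
transform of \eqref{psi}, integrate in time, and multiply by $\xi_2/\xi_1$. Since
$\hat\H_1=i\xi_2\hat\psi$ and $\xi_2\hat\u_2=-\xi_1\hat\u_1$, we obtain
$$\frac{i\xi_2^2\,m_2}{\xi_1}=\frac{i\hat\H_1(t)}{\xi_1}
+\int_0^t\hat\u_1\,d\tau-i\xi_2m_1 .$$
By \eqref{div}, the right side is square integrable near each $(0,\eta)$ with
$\eta\ne0$. As $m_2$ is continuous, this forces $m_2(0,\eta)=0$, and therefore
$m_2(0,0)=0$. On the other hand, multiplying \eqref{psi} by $\psi$ gives
$$\|\psi(t)\|_{L^2}^2=-2\int_0^t\!\!\int_{\R^2}\u_2\psi\,dx\,d\tau=-2m_2(0,0)=0 .$$
Thus $\psi\equiv0$, and \eqref{psi} gives $\u_2\equiv0$. Then $\p_1\u_1=0$, and
$\u_1\equiv0$ because it is square integrable.
\end{proof}

\begin{Remark}
One step of \cite{HL} that fails is its Lemma 3.1, the inequality
$\|fh\|_{\tilde B^{0,1}}\lesssim\|f\|_{\tilde B^{0,1}}\|h\|_{\hat B^1}$. For
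$f=h=\p_1e^{-|x|^2}$ the right side is finite. But $\widehat{f^2}$ is continuous
and positive near the origin, so $f^2\notin\tilde B^{0,1}$ by \eqref{div}. Our
proof never multiplies in this space. The field $\H\circ X$ belongs to it because
it is the exact derivative $\p_1Y$.
\end{Remark}

\end{document}
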